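\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\UP}{{\rm UP}}
\newcommand{\UC}{\operatorname{UC}_1}
\newcommand{\binr}{\operatorname{rank}_{0,1}}
\newcommand{\cc}{\operatorname{D}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Unambiguous Certificates vs.~Binary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that unambiguous nondeterminism has no query-to-communication simulation (lifting) theorem. For partial functions the failure is exponential: some function has nearly linear unambiguous certificate complexity, yet its composition with any gadget of polylogarithmic communication complexity has quasipolynomial binary rank. For total functions the failure is polynomial, and it persists when the $0$'s and the $1$'s of the composed matrix must both be partitioned into rectangles. In each case a single function works against all the gadgets at once.
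\end{abstract}


\section{Introduction}

Let $f\colon\{0,1\}^N\to\{0,1,*\}$ be a partial function and let $M$ be a partial $0$-$1$ matrix. Either is called \emph{total} if $*$ does not occur. We compare the following measures.
\begin{itemize}
\item[(i)] An \emph{unambiguous DNF} for $f$ is a set of terms (conjunctions of literals) such that each $1$-input satisfies exactly one term and each $0$-input satisfies none. The \emph{unambiguous certificate complexity} $\UC(f)$ is the least width of such a DNF.
\item[(ii)] The \emph{binary rank} $\binr(M)$ is the least number of rectangles such that each $1$ of $M$ lies in exactly one of them and each $0$ lies in none. Its logarithm is the unambiguous nondeterministic communication complexity of $M$. (Logarithms are base $2$.)
\item[(iii)] For total $M$, the \emph{partition number} $\chi(M)\ge\binr(M)$ is the least number of monochromatic rectangles that partition all of $M$.
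\end{itemize}
Thus $\UC$ and $\log\binr$ are the query and communication analogues of the class $\UP$.

A \emph{gadget} is a total two-party function $g\colon\mathcal{X}\times\mathcal{Y}\to\{0,1\}$. We write $\cc(g)$ for its deterministic communication complexity, and $f\circ g^N$ for the matrix with entries $f\bigl(g(x_1,y_1),\ldots,g(x_N,y_N)\bigr)$. Alice and Bob can guess a term and evaluate the gadgets it mentions, so
\[\log\binr(f\circ g^N)~\le~\UC(f)\cdot O(\cc(g)+\log N).\]
A \emph{simulation theorem}, or \emph{lifting theorem}, would say that for a well-chosen small gadget nothing much better is possible. There are such theorems for deterministic \cite{RM,GPW15}, nondeterministic \cite{GLMWZ}, and bounded-error randomized \cite{GPW17} computation, all with $\cc(g)=O(\log N)$.

In his study of nonnegative rank and binary rank, Watson \cite{Wat} pointed to the missing simulation theorem for unambiguous nondeterminism as a potential source of binary rank lower bounds. G\"o\"os, Kiefer, and Yuan \cite[Section 3]{GKY} state the open problem as follows: is $\log\binr(f\circ g^N)\ge\Omega(\UC(f))$? We show that the answer is no, whichever small gadget is used. For partial functions, even a simulation theorem with polynomial loss is impossible.

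\begin{theorem}
\label{thm:partial}
For all $N,b\ge 2$ there exists a partial function $f$ on $N$ bits such that for every gadget $g$ with $\cc(g)\le b$,
\[\UC(f)~\ge~N/(b\log N)^{O(1)}\qquad\text{and}\qquad\log\binr(f\circ g^N)~\le~(b\log N)^{O(1)}.\]
\end{theorem}

\begin{theorem}
\label{thm:total}
There exists $\varepsilon>0$ and, for infinitely many $N$, a nonconstant total function $F$ on $N$ bits such that for every gadget $g$ with $\cc(g)\le N^\varepsilon$,
\[\UC(F)~\ge~N^\varepsilon\cdot\log\chi(F\circ g^N).\]
In particular, $\log\binr(F\circ g^N)\le\UC(F)^{1-\varepsilon}$.
\end{theorem}

Some bound on $\cc(g)$ is needed, since $g$ or its complement is a submatrix of $F\circ g^N$. Also, for total functions the gap cannot be more than quadratic. Indeed, for the index gadget of suitable polynomial size, the deterministic simulation theorem \cite{RM,GPW15} and Yannakakis's protocol \cite{Yan} give $\UC(F)\le O(\cc(F\circ g^N))\le O(\log^2\binr(F\circ g^N))$. Because Theorem~\ref{thm:total} bounds $\chi$, it also refutes the two-sided version of the problem, which would lift partitions of the cube into monochromatic subcubes to partitions of the matrix into monochromatic rectangles.

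Here is the idea. Our $1$-inputs may contain two witnesses, and the difficulty is to decide which of them should yield to the other. We arrange that the two witnesses can settle this cheaply only by winning a certain two-prover game. Alice and Bob can win it, because they can cheaply evaluate a low-degree extension of their joint input at any point. A short certificate has no such shared object to consult. For total functions we must also keep the two witnesses from coordinating in some other way. We do so by storing them at addresses that are easy to verify but hard to find.

The construction draws on several earlier ideas. Aaronson and Wigderson \cite{AW} observed that two parties can evaluate low-degree extensions cheaply, and used this in their Merlin--Arthur protocol for set-disjointness. Hiding an index behind a random line goes back to Beaver and Feigenbaum \cite{BF}. We amplify our game with standard tools from probabilistically checkable proofs \cite{Raz,Hol,BGHSV,Din}. Storing a witness at a hidden address is the cheat sheet technique of Aaronson, Ben-David, and Kothari \cite{ABK}. We hide addresses using a function of Bun and Thaler \cite{BT}, viewed as a secret sharing scheme as in \cite{BIVW}. Passing from one-sided to two-sided partitions by a large AND is a step used by Ambainis, Kokainis, and Kothari \cite{AKK}.

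Previous work has gone around the missing simulation theorem. The separations of unambiguous from deterministic and conondeterministic communication \cite{GPW15,Goos,BBGJK,Pab} need only the easy upper bound on binary rank. The lower bound for unions in \cite{GKY} lifts a linear relaxation of $\UC$, and so applies to nonnegative rank too. Watson \cite{Wat} bounds the binary rank of one particular composed partial function by a direct argument. Our results show that no lossless general theorem about $\UC$ can replace such arguments.


\section{A Game}
\label{sec:game}

In this section we build the game used in both theorems. A \emph{claim} about a string $z\in\{0,1\}^n$ is a statement of the form ``$z_i=c$''.

\begin{definition}
A \emph{game} consists of disjoint finite sets $U,V$ of \emph{questions}, a set of claims for each question, a set $\Sigma$ of \emph{labels}, a relation $R_{uv}\subseteq\Sigma\times\Sigma$ for every $(u,v)\in U\times V$, and a distribution $\pi$ on $U\times V$. Its \emph{value} is the maximum over $\sigma\colon U\cup V\to\Sigma$ of $\Pr_{(u,v)\sim\pi}[(\sigma(u),\sigma(v))\in R_{uv}]$. Its \emph{degree} is the maximum over $v$ of the number of $u$ with $R_{uv}\ne\Sigma\times\Sigma$.
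\end{definition}

\begin{lemma}
\label{lem:game}
For all $n,b,r\ge 2$ there exist $s\le(rb\log n)^{O(1)}$ and a game with the following properties.
\begin{itemize}
\item[(1)] Each question is an $s$-bit string and has at most $s$ claims. The degree and $|\Sigma|$ are at most $2^{O(r)}$.
\item[(2)] The value is at most $2^{-r}$.
\item[(3)] For every gadget $g$ with $\cc(g)\le b$, each question $q$ has a deterministic protocol of cost at most $s$ computing a label $\sigma_q=\sigma_q(x,y)$, such that $(\sigma_u,\sigma_v)\in R_{uv}$ whenever $z=g^n(x,y)$ satisfies the claims of $v$.
\item[(4)] Let $(u,v)\sim\pi$. Every claim of $u$ is a claim of $v$. The claims of $v$ contradict each other with probability at most $s^2/n$. For each $i$, and conditioned on any outcome of $u$, the probability that $v$ has a claim about $z_i$ that $u$ lacks is at most $s/n$.
\end{itemize}
\end{lemma}

For a question $q$, let $z^q$ have $1$'s exactly at those $i$ for which $q$ claims $z_i=1$. Call $q$ \emph{consistent} if $z^q$ satisfies its claims. Our lower bounds use the game through the following consequence of (2) and (4).

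\begin{lemma}
\label{lem:lists}
In the game of Lemma~\ref{lem:game}, assign to each question $q$ a list $L_q$ of at most $\Lambda$ labels, and to each $u\in U$ a set $I_u\subseteq[n]$ of size at most $W$. Then except with probability $\Lambda^22^{-r}+(s^2+sW)/n$ over $(u,v)\sim\pi$, the questions $u$ and $v$ are consistent, $(L_u\times L_v)\cap R_{uv}=\emptyset$, and $z^u$ agrees with $z^v$ on $I_u$.
\end{lemma}

\begin{proof}
Pick a label from each nonempty list, uniformly and independently. If $L_u\times L_v$ meets $R_{uv}$, the labels picked for $u$ and $v$ are in $R_{uv}$ with probability at least $\Lambda^{-2}$. So by (2), such pairs $(u,v)$ have probability at most $\Lambda^22^{-r}$. The other two conclusions follow from (4) and a union bound over $I_u$.
\end{proof}


\subsection{Systems of Constraints}

We prove Lemma~\ref{lem:game} by building a constraint system whose value is slightly below $1$ and then amplifying the gap. Fix $n$ and $b$.

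A \emph{system} has a set of variables, each with a set of claims, and a distribution on constraints. Variables take binary strings of a fixed length as labels. A constraint is a $k$-tuple of variables together with a predicate on $k$-tuples of labels. A random constraint is named by a tuple $(\xi,i_1,\ldots,i_h)$, where $i_1,\ldots,i_h\in[n]$ are uniform and are independent of each other and of $\xi$. We require the following.
\begin{itemize}
\item[(a)] The string $\xi$ determines the predicate, and it determines bits $c_1,\ldots,c_h$. The \emph{claims of the constraint} are $z_{i_a}=c_a$ for $a\in[h]$.
\item[(b)] For each position $t\in[k]$, the string $\xi$ determines a set $J_t\subseteq[h]$. The $t$-th variable is determined by $\xi$ and $(i_a)_{a\in J_t}$, and its claims are $z_{i_a}=c_a$ for $a\in J_t$.
\item[(c)] For every $g$ with $\cc(g)\le b$, each variable has a deterministic protocol computing a label from $(x,y)$. These labels satisfy every constraint whose claims hold for $g^n(x,y)$.
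\end{itemize}
The \emph{value} of the system is the maximum, over all labelings, of the probability that a random constraint is satisfied. Claims play no role in the value. The \emph{size} is the maximum of $h$, $k$, the protocol costs, the label length, and the lengths of the names of variables and constraints. We discard variables that occur in no constraint.

\begin{lemma}
\label{lem:base}
There exists a system of size $(b\log n)^{O(1)}$ and value at most $1-1/(b\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
After increasing $b$ by one, we may assume that the protocol for $g$ always sends exactly $b$ bits, the last of which is the output. Let $m=\lceil\log n\rceil+\lceil\log b\rceil+b$, and regard triples $(i,j,\tau)\in[n]\times[b]\times\{0,1\}^b$ as points of $\{0,1\}^m$. A $0$ in a triple denotes the zero vector. Let $\tau_{\le j}$ be $\tau$ with all bits after the $j$-th set to $0$, and let $e_j\in\{0,1\}^m$ be the unit vector at the position of $\tau_j$.

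Let $\F$ be a field of characteristic $2$ with $2m+2\le|\F|\le 4m+4$. By univariate interpolation, there are nonzero $\theta_0,\ldots,\theta_{2m}\in\F$ and coefficients $\gamma_0,\ldots,\gamma_{2m}\in\F$ such that
\begin{equation}
\label{eq:interp}
P(a)~=~\textstyle\sum_\nu\gamma_\nu P(a+\theta_\nu p)
\end{equation}
for all $a,p\in\F^m$ and all polynomials $P$ of degree at most $2m$.

For each $p\in\F^m$ there is an $\F$-valued variable $T[p]$ with no claims. For each $(i,c)\in[n]\times\{0,1\}$ there is a separate group of variables, all having the single claim $z_i=c$. The group consists of a $\{0,1\}^b$-valued variable $\tau$ and $\F$-valued variables $S_j[p]$ for $0\le j<b$ and $p\in\F^m$. We take $h=1$, and $\xi=(c,p)$ is uniform. The constraint $(\xi,i)$ is the conjunction of the following conditions on $T[p]$ and the group $(i,c)$:
\begin{align}
\tau_b~&=~c,\label{eq:out}\\
S_0[p-(i,0,0)]~&=~T[p],\label{eq:start}\\
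S_j[p]~&=~S_{j-1}[p+\tau_je_j]&&\text{for }1\le j<b,\label{eq:shift}\\
\tau_j~&=~\textstyle\sum_\nu\gamma_\nu S_{j-1}[(0,j,0)+\theta_\nu p]&&\text{for }1\le j\le b.\label{eq:decode}
\end{align}
Here \eqref{eq:shift} is a condition on the four variables $\tau$, $S_j[p]$, $S_{j-1}[p]$, and $S_{j-1}[p+e_j]$. The constraint has arity $O(mb)$ and its predicate depends only on $c$. So (a) and (b) hold.

For (c), consider the function sending $(i,j,\tau)$ to the $j$-th bit that would be sent on input $(x_i,y_i)$ if the previous bits were $\tau_1,\ldots,\tau_{j-1}$. Extend it by $0$ to the rest of $\{0,1\}^m$, and let $P$ be its multilinear extension over $\F$. Each value of this function is known to the party who owns the corresponding node of the protocol tree. Hence $P$ is the sum of a polynomial known to Alice and one known to Bob, and any value $P(p)$ can be computed with $2\log|\F|$ bits. Label $T[p]$ with $P(p)$. In group $(i,c)$, label $\tau$ with the true transcript on $(x_i,y_i)$, and label $S_j[p]$ with $P(p+(i,0,\tau_{\le j}))$. Then \eqref{eq:start} and \eqref{eq:shift} are immediate, \eqref{eq:decode} follows from \eqref{eq:interp}, and \eqref{eq:out} holds if $z_i=c$.

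To bound the value, fix a labeling and an index $i$, and let $\beta=1/(8mb)$. Suppose that for both values of $c$, the constraint fails for at most a $\beta$ fraction of $p$. By \eqref{eq:start}, \eqref{eq:shift}, and induction on $j$, each of the two groups has $S_j[p]=T[p+(i,0,\tau_{\le j})]$ for all but a $(j+1)\beta$ fraction of $p$. Each point $(0,j,0)+\theta_\nu p$ is uniform when $p$ is. So by \eqref{eq:decode}, for each group and each $j$, the equation
\[\tau_j~=~\textstyle\sum_\nu\gamma_\nu T[(i,j,\tau_{\le j-1})+\theta_\nu p]\]
fails for at most a $\beta+(2m+1)b\beta<1/2$ fraction of $p$. By \eqref{eq:out}, the strings $\tau$ of the two groups differ. At the first position $j$ where they differ, the two equations have the same right side and different left sides, which is a contradiction. Hence the value is at most $1-\beta/2$.
\end{proof}


\subsection{Proof of Lemma~\ref{lem:game}}

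We use two standard transformations and check that they preserve (a)--(c).\bigskip

\noindent\emph{Repetition:} Take a system with arity $k$, label length $\ell$, and value at most $1-\beta$. Draw $r$ independent constraints and a uniform position in each. Let $v$ be the tuple of the names of the constraints, and let $u$ be the tuple of the variables at the chosen positions. Such tuples are the new variables, and each inherits all the claims of its components. A label for $u$ consists of $r$ old labels, and a label for $v$ consists of $r$ $k$-tuples of old labels. The new constraint on $(u,v)$ says that each $k$-tuple satisfies its predicate and agrees with the label of $u$ at the chosen position.

Let the new $\xi$ consist of the $r$ old $\xi$'s and the chosen positions. Then (a) and (b) hold, and the claims of the new constraint are those of $v$. For (c), run at most $rk$ of the old protocols. The new size is polynomial in $r$ and the old size. For $r=1$ the value is at most $1-\beta/k$. The parallel repetition theorem \cite{Raz,Hol} says that if a two-prover game with $\ell'$-bit answers has value at most $1-\beta'$, then its $r$-fold repetition has value at most $2^{-\Omega(\beta'^3r/\ell')}$. So the new value is at most $2^{-\Omega(\beta^3r/(k^4\ell))}$.\bigskip

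\noindent\emph{Alphabet reduction:} We use the following fact, which underlies the composition lemma of \cite{Din}. (It comes from applying a polynomial-size PCP of proximity \cite{BGHSV} to pairs of codewords of a good code.) There are constants $k_0$ and $\beta_0>0$ and, for each $\ell$, an encoding $\operatorname{Enc}$ of $\ell$-bit strings by $O(\ell)$-bit strings and a decoding map $\operatorname{Dec}$, with this property. For every relation $R$ on pairs of $\ell$-bit strings, there is a list of $2^{O(\ell)}$ tests, each reading $k_0$ bits of a triple $(X,X',Y)$, where $Y$ has length $2^{O(\ell)}$, such that:
\begin{itemize}
\item if $(\lambda,\lambda')\in R$ then for some $Y$, all tests accept $(\operatorname{Enc}(\lambda),\operatorname{Enc}(\lambda'),Y)$;
\item if $(\operatorname{Dec}(X),\operatorname{Dec}(X'))\notin R$ then for every $Y$, at least a $\beta_0$ fraction of the tests reject $(X,X',Y)$.
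\end{itemize}
Take a system with arity $2$ and value at most $1/2$. Replace each variable by one-bit variables for its encoding, and give each constraint its own string $Y$ of one-bit variables. Each new variable inherits the claims of the old variable or constraint it belongs to. A new constraint is obtained by drawing an old constraint and then a uniform test for its predicate.

The old predicate depends only on $\xi$, so we may append the choice of test to $\xi$, and (a) and (b) hold. For (c), each new label is a function of at most two old labels. The size grows by a constant factor. Decoding a new labeling to an old one shows that the new value is at most $1-\beta_0/2$.\bigskip

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Repeat the system of Lemma~\ref{lem:base} $(b\log n)^{O(1)}$ times, so that its value drops to $1/2$. Reduce the alphabet, which makes the arity, label length, and gap constant. Then repeat $O(r)$ times, so that the value drops to $2^{-r}$. The final size is $(rb\log n)^{O(1)}$.

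Let $U$ and $V$ be the two kinds of variables in the final system, and let $\pi$ be the distribution of the pair of variables in a random constraint. Let $R_{uv}$ be the intersection of the predicates of all constraints on $(u,v)$, or $\Sigma\times\Sigma$ if there are none. Labels have $O(r)$ bits and each $v$ is in $k_0^{O(r)}$ constraints, which gives (1). Taking intersections cannot increase the value, which gives (2). Property (3) follows from (c). For (4), contradictory claims require two of $i_1,\ldots,i_h$ to coincide. Moreover, conditioning on $\xi$ and $(i_a)_{a\in J_1}$ determines $u$ and leaves the other indices uniform.
\end{proof}


\section{Partial Functions}
\label{sec:partial}

In this section we prove Theorem~\ref{thm:partial}. Fix $s\le(b\log N)^{O(1)}$ large enough for Lemma~\ref{lem:game} with any $n\le N$ and $r=\lceil3\log n\rceil$. Let $n$ be the largest multiple of $16$ with $2n(s+2)\le N$. We may assume $n\ge100s^2$, since otherwise $N\le(b\log N)^{O(1)}$ and we can let $f$ be a single variable. Take the game for these $n,b,r$.

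An input consists of strings $z,Y\in\{0,1\}^n$, $n$ \emph{$U$-cells}, $n$ \emph{$V$-cells}, and unused padding. Each cell has $s+1$ bits, and is either blank or holds a question from the corresponding set.

For each cell $a$ and label $\lambda$ we fix a tuple $Q(a,\lambda)\in[n]^\ell$, where $\ell=\lceil\log(2n|\Sigma|)\rceil+17$. Say a set $S\subseteq[n]$ \emph{captures} $(a,\lambda)$ if at least half the entries of $Q(a,\lambda)$ lie in $S$. We choose the tuples so that every set of size at most $n/16$ captures fewer than $n/16$ pairs. Random tuples work: such a set captures each pair independently with probability at most $2^\ell16^{-\ell/2}=2^{-\ell}$, and $2^n(2n|\Sigma|2^{-\ell})^{n/16}<1$.

Say $(a,\lambda)$ \emph{passes} if $Y$ is $0$ at every entry of $Q(a,\lambda)$. Define $f$ to be $0$ when all cells are blank, to be $1$ in the following two cases, and to be $*$ otherwise.
\begin{itemize}
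\item[(i)] Exactly one cell is nonblank, and $Y=0^n$.
\item[(ii)] Exactly two cells are nonblank: a $U$-cell $a$ holding $u$ and a $V$-cell $a'$ holding $v$. The string $z$ satisfies the claims of $v$, and there is no $(\lambda,\lambda')\in R_{uv}$ such that $(a,\lambda)$ and $(a',\lambda')$ both pass.
\end{itemize}

\begin{lemma}
\label{lem:pupper}
If $\cc(g)\le b$ then $\log\binr(f\circ g^N)\le(b\log N)^{O(1)}$.
\end{lemma}

\begin{proof}
Alice and Bob can read any input bit of $f$ with $b$ bits of communication. They can compute the labels $\sigma_q$ of Lemma~\ref{lem:game}(3) from the gadgets that encode $z$. For each cell $a$, take a deterministic protocol that accepts iff $a$ holds a question $q$ and $(a,\sigma_q)$ passes. For each $U$-cell $a$ and $V$-cell $a'$, take one that accepts iff they hold questions $u,v$ and neither $(a,\sigma_u)$ nor $(a',\sigma_v)$ passes. These $n^2+2n$ protocols each cost $O(b(s+\ell))$.

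None of them accepts a $0$-input, and exactly one accepts in case (i). In case (ii) we have $(\sigma_u,\sigma_v)\in R_{uv}$, so at most one of $(a,\sigma_u)$ and $(a',\sigma_v)$ passes, and again exactly one protocol accepts. The accepting leaves of all these protocols are the desired rectangles.
\end{proof}

\begin{lemma}
\label{lem:plower}
$\UC(f)>n/(100s)$.
\end{lemma}

\begin{proof}
Suppose $f$ has an unambiguous DNF of width at most $W=n/(100s)$. Choose a $U$-cell $a$ and a $V$-cell $a'$ uniformly and independently. For $u\in U$, consider the $1$-input with $z=z^u$ and $Y=0^n$ whose only nonblank cell is $a$, holding $u$. Let $C_u$ be the term it satisfies, let $S_u$ be the set of positions of $Y$ that $C_u$ reads, and let $L_u=\{\lambda:S_u\text{ captures }(a,\lambda)\}$. Define $C_v,S_v,L_v$ for $v\in V$ in the same way, using $a'$.

Now draw $(u,v)\sim\pi$. Apply Lemma~\ref{lem:lists} with $\Lambda=n/16$, taking $I_u$ to be the positions of $z$ read by $C_u$. Its conclusions fail with probability at most $0.03$. Since $C_u$ is independent of $a'$, it reads cell $a'$ with probability at most $0.01$, and $S_u$ captures a pair of the form $(a',\lambda')$ with probability at most $1/16$. The same holds for $C_v$, $S_v$, and $a$. Fix an outcome that avoids all these events.

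Consider the input in which $a$ holds $u$, $a'$ holds $v$, the other cells are blank, $z=z^v$, and $Y$ is $0$ exactly on $S_u\cup S_v$. If $(a,\lambda)$ passes then $S_u$ or $S_v$ captures it. We have excluded $S_v$, so $\lambda\in L_u$. Similarly, if $(a',\lambda')$ passes then $\lambda'\in L_v$. Since $L_u\times L_v$ misses $R_{uv}$, this is a $1$-input of type (ii). It satisfies both $C_u$ and $C_v$, so $C_u=C_v$. This term reads neither $a$ nor $a'$, so it is still satisfied after we blank both cells. That gives a $0$-input satisfying a term, a contradiction.
\end{proof}

Since $n=\Omega(N/s)$, Lemmas~\ref{lem:pupper} and~\ref{lem:plower} prove Theorem~\ref{thm:partial}.


\section{Total Functions}
\label{sec:total}

In this section we prove Theorem~\ref{thm:total}. The promise in case (ii) above relates two cells. We must now enforce such a relation by conditions that each cell can check alone, without helping either cell to find the other.


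\subsection{Secrets}

Bun and Thaler \cite[Section 5]{BT} construct, for infinitely many $m$, a total function $\varphi\colon\{0,1\}^m\to\{0,1\}$ with certificate complexity at most $m^{1/2+o(1)}$ and approximate degree at least $m^{1-o(1)}$. We use it in the following form.

\begin{lemma}
\label{lem:secrets}
For infinitely many $w$, letting $K=\{0,1\}^{\lceil2\log w\rceil}$, there exist a function $\val$ from blocks of $w^{1+o(1)}$ bits to $K$, and distributions $(\mathcal{D}_c)_{c\in K}$ on blocks, such that:
\begin{itemize}
\item[(1)] every block has a \emph{hint}, meaning a set of at most $w^{1/2+o(1)}$ of its bits that forces the value of $\val$;
\item[(2)] on any $w$ positions, all the $\mathcal{D}_c$ have the same marginal;
\item[(3)] a block drawn from $\mathcal{D}_c$ has value $c$ with probability at least $1-1/w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w+1$ be the $\frac13$-approximate degree of $\varphi$. By linear programming duality, there is a real function $\psi$ with $\|\psi\|_1=1$ and $\langle\psi,\varphi\rangle>1/3$ that is orthogonal to all polynomials of degree at most $w$. Split it into positive and negative parts as $\psi=(\psi_1-\psi_0)/2$. Then $\psi_0$ and $\psi_1$ are distributions with the same marginals on any $w$ positions, and $\Pr_{\psi_e}[\varphi=e]>2/3$ for $e\in\{0,1\}$. Encode each bit $e$ of $c$ by $O(\log w)$ independent samples from $\psi_e$, and decode by the majority of their values under $\varphi$. A hint consists of a certificate for each sample.
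\end{proof}

We fix the parameters
\[\Lambda=\lfloor w^\delta\rfloor,\qquad W=\Lambda w/2,\qquad n=w^2,\qquad b=\lceil\sqrt\Lambda\rceil,\qquad r=\lceil3\log\Lambda\rceil,\]
where $\delta>0$ is a small constant chosen below. Asymptotic notation refers to $w\to\infty$. Take the game of Lemma~\ref{lem:game} for these $n,b,r$.

A \emph{weak secret} is a single block. To \emph{encode} $c$ in it, we sample from $\mathcal{D}_c$. A \emph{strong secret} consists of $\Lambda$ blocks, and its value is the XOR of their values. A hint for it consists of a hint for each block. To encode $c$ in it, we choose $\Lambda$ uniform shares with XOR $c$ and encode them independently.

The probability that a term of width at most $W$ is satisfied by a strong encoding of $c$ does not depend on $c$. Indeed, the term reads at most $w$ bits of some block, so the share in that block is irrelevant, and the other shares are jointly uniform.


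\subsection{The Function}

Let $H=\Lambda^8|\Sigma|$, and call the elements of $\Gamma=\Sigma\times[H]$ \emph{locations}. A \emph{key} is a set $\kappa\subseteq\Gamma$ containing exactly one location $\kappa(\lambda)\in\{\lambda\}\times[H]$ for each $\lambda$. There are two \emph{sides}, named $U$ and $V$. A \emph{profile} for a side is a triple $(q,\kappa,X)$, where $q$ is a question of that side, $\kappa$ is a key, and $X\subseteq\Gamma$. Informally, $\kappa$ says where a cell looks for the other side's cell, and $X$ says where it advertises its own address.

Let $d$ be the degree of the game. Fix sets $G_1,\ldots,G_M\subseteq U$, with $M=O((d+1)s)$, such that for all $u,v$, some $G_k$ contains $u$ and contains no other $u'$ with $R_{u'v}\ne\Sigma\times\Sigma$. Random sets of density $1/(d+1)$ work, since each serves a given pair $(u,v)$ with probability $\Omega(1/(d+1))$ and there are at most $2^{2s}$ pairs.

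A \emph{token} is a triple $(k,e,e')\in[M]\times\Gamma\times\Gamma$. Let $\lambda$ and $\lambda'$ be the first coordinates of $e$ and $e'$.
\begin{itemize}
\item A profile $(u,\kappa,X)$ for side $U$ \emph{holds} this token if $e\in\kappa$, $e'\notin X$, and $u\in G_k$.
\item A profile $(v,\kappa',X')$ for side $V$ \emph{holds} it if $e'\in\kappa'$, $e\notin X'$, and $(\lambda,\lambda')\in R_{u'v}$ for all $u'\in G_k$.
\end{itemize}

\begin{observation}
\label{obs:tokens}
Profiles $(u,\kappa,X)$ and $(v,\kappa',X')$ hold a common token iff there is a pair $(\lambda,\lambda')\in R_{uv}$ with $\kappa(\lambda)\notin X'$ and $\kappa'(\lambda')\notin X$.
\end{observation}

\begin{proof}
A common token gives such a pair by definition. Conversely, given such a pair, both profiles hold $(k,\kappa(\lambda),\kappa'(\lambda'))$, where $G_k$ is a set serving $(u,v)$.
\end{proof}

For large $w$ we have $\log n\le\Lambda$. So $s$, $|\Gamma|$, and the number of tokens are at most $\Lambda^{O(1)}$, with an exponent that does not depend on $\delta$. We choose $\delta$ so that these quantities and $\Lambda$ are all at most $w^{1/10}$.

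An input to our function $f$ has the following parts:
\begin{itemize}
\item a string $z\in\{0,1\}^n$;
\item for each side, a strong secret, an array of \emph{cells} indexed by $K$, and one weak secret for each location, called a \emph{pointer};
\item for each token, a strong secret and an array of two-bit \emph{entries} indexed by $K$, each of which reads $U$, $V$, or blank.
\end{itemize}
A cell has room for a profile and the hints below. Cell $c$ of a side is \emph{valid} if it contains a profile $(q,\kappa,X)$ for that side, together with hints that agree with the input, such that:
\begin{itemize}
\item[(i)] $z$ satisfies the claims of $q$;
\item[(ii)] the hints show that this side's strong secret, and this side's pointers at all locations in $X$, have value $c$;
\item[(iii)] for each token held by the profile, a hint shows the value of the token's secret, and the entry with that index in the token's array names this side.
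\end{itemize}
A blank cell is invalid. Define $f$ to be $1$ if some cell is valid, and $0$ otherwise.

The profile and hints take $w^{7/10+o(1)}$ bits, so a decision tree can test the validity of a given cell with at most $w$ queries. The input length $N_0$ of $f$ is polynomial in $w$. By (ii), each side has at most one valid cell. By (iii), valid cells on opposite sides hold no common token.

\begin{lemma}
\label{lem:tupper}
If $\cc(g)\le b$ then $\log\binr(f\circ g^{N_0})\le\sqrt\Lambda\cdot w^{1+o(1)}$.
\end{lemma}

\begin{proof}
Let $\sigma_q$ be the labels of Lemma~\ref{lem:game}(3), computed from the gadgets that encode $z$. Given a valid cell with profile $(q,\kappa,X)$, read the \emph{other} side's pointer at location $\kappa(\sigma_q)$. We say the cell \emph{looks at} the cell of the other side indexed by the value of this pointer.

Suppose both sides have valid cells, with profiles $(u,\kappa,X)$ and $(v,\kappa',X')$. Then $(\sigma_u,\sigma_v)\in R_{uv}$ by (i). By Observation~\ref{obs:tokens}, $\kappa(\sigma_u)\in X'$ or $\kappa'(\sigma_v)\in X$. So by (ii), at least one of the two cells looks at the other.

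We use one deterministic protocol per cell. The protocol for a cell of side $U$ accepts iff the cell is valid and looks at an invalid cell. The protocol for a cell of side $V$ accepts iff the cell is valid and looks either at an invalid cell or at a valid cell that looks back at it.

If no cell is valid then no protocol accepts, and if just one is valid then only its protocol accepts. Suppose two are valid. If the $U$-cell looks at the $V$-cell, then only the protocol of the $V$-cell accepts. Otherwise the $V$-cell looks at the $U$-cell, which does not look back, and only the protocol of the $U$-cell accepts.

Each of the $2|K|$ protocols tests at most two cells, computes at most two labels, and reads at most two weak secrets. This costs $b\cdot w^{1+o(1)}+2s$ bits. The accepting leaves partition the $1$'s.
\end{proof}

Call a term \emph{wide} if it has more than $W$ literals, and \emph{narrow} otherwise. We prove the lower bound in an average-case form, so that it adds up over independent copies.

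\begin{lemma}
\label{lem:tlower}
For large $w$ there exists a distribution $\mu$ on $f^{-1}(1)$ such that in every unambiguous DNF for $f$, the term satisfied by a sample from $\mu$ is wide with probability at least $1/10$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Let $F$ be the AND of $N_0$ copies of $f$ on disjoint variables, so $N=N_0^2$. Take an unambiguous DNF for $F$, and draw the copies independently from $\mu$. Fixing all copies but one to $1$-inputs leaves an unambiguous DNF for $f$. So by Lemma~\ref{lem:tlower}, the satisfied term has at least $W/10$ literals in each copy in expectation. Hence $\UC(F)\ge N_0\Lambda w/20$.

Let $\cc(g)\le b$, and let $B$ be the bound in Lemma~\ref{lem:tupper}. Products of rectangles partition the $1$'s of $F\circ g^N$ into at most $2^{BN_0}$ rectangles. Split the $0$'s according to the first copy that evaluates to $0$. For the earlier copies use Lemma~\ref{lem:tupper}, and for this copy use the protocol that evaluates all $N_0$ gadgets. This takes at most $N_02^{BN_0}2^{bN_0}$ rectangles in all. Hence $\log\chi(F\circ g^N)\le N_0\sqrt\Lambda\cdot w^{1+o(1)}$.

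The ratio of the two bounds is $w^{\delta/2-o(1)}$. Since $N$ is polynomial in $w$, both this ratio and $b$ exceed $N^\varepsilon$ for some constant $\varepsilon>0$ and all large $w$.
\end{proof}


\subsection{Proof of Lemma~\ref{lem:tlower}}

Let $p=\Lambda^{-2}$. A random \emph{world} $\omega$ is generated as follows. Choose independent uniform \emph{addresses} in $K$: $c_U$ and $c_V$ for the sides, and $c_t$ for each token $t$. \emph{Mark} each pointer independently with probability $p$. Then sample all the secrets independently. Each strong secret encodes its address, each marked pointer encodes the address of its side, and each unmarked pointer encodes $0$.

For a consistent question $q$ and a key $\kappa$, define a $1$-input $I(\omega,q,\kappa)$. Its secrets are those of $\omega$, and $z=z^q$. Let $c$ be the value of the strong secret of $q$'s side, and let $X$ be the set of locations where that side's pointers have value $c$. Write $(q,\kappa,X)$ and the required hints in cell $c$ of that side, choosing each hint as a fixed function of its secret. Write the name of the side in the entries required by (iii). Leave all other cells and entries blank. We use the actual values of the secrets here, so cell $c$ is valid even if some secret decodes incorrectly.

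To sample from $\mu$, pick a uniform side, and pick a question $q$ of that side from the marginal of $\pi$ conditioned on consistency. Pick a uniform key $\kappa$, and a world $\omega$ conditioned on no pointer of the \emph{other} side being marked. Output $I(\omega,q,\kappa)$.

Fix an unambiguous DNF for $f$. Let $\eta_q$ be the probability under $\mu$, given $q$, that the satisfied term is wide. Set $\eta_q=0$ for inconsistent $q$. Suppose the lemma fails for this DNF. Then
\begin{equation}
\label{eq:eta}
\E_{(u,v)\sim\pi}[\eta_u+\eta_v]~<~1/5.
\end{equation}

From now on, worlds are unconditioned. Fix a consistent $u\in U$. The definitions and the two claims that follow apply symmetrically to side $V$, and their $o(1)$ terms do not depend on the question. Let $C(\omega,\kappa)$ be the term satisfied by $I(\omega,u,\kappa)$. Call $\kappa$ \emph{good} for $\omega$ if this term
\begin{itemize}
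\item is narrow,
\item does not read cell $c_V$ of side $V$, and
\item does not read entry $c_t$ of any token $t$ that the profile in $I(\omega,u,\kappa)$ does not hold.
\end{itemize}
A location is \emph{heavy} for a term if the term is narrow and reads more than $w/2$ bits of the $V$-pointer at that location. Every term has at most $\Lambda$ heavy locations.

\begin{claim}
\label{clm:good}
A uniform key is good for a random world with probability at least $1-\eta_u-o(1)$.
\end{claim}

\begin{proof}
Fix $\kappa$ and all the secrets of side $U$. This determines the profile. Fix also the secrets of the tokens it holds. Now $I(\omega,u,\kappa)$ is fixed except for the secrets of side $V$ and of the tokens not held, which we call \emph{foreign}. The foreign secrets, with their addresses and marks, are independent of what we have fixed.

For a narrow term $C$, let $\alpha(C)$ be the probability that the input satisfies $C$ given that no $V$-pointer is marked. Condition instead on any foreign addresses and any $V$-marks such that no heavy location of $C$ is marked. The probability of satisfying $C$ is again $\alpha(C)$. Indeed, it is a product over the foreign secrets. The factors for strong secrets and for non-heavy pointers do not depend on what is encoded, and the heavy pointers encode $0$.

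Some heavy location of $C$ is marked with probability at most $p\Lambda$. The term $C$ reads the cell or entry selected by some foreign address with probability at most $W/|K|$. So the probability that $C(\omega,\kappa)=C$ and $\kappa$ is good is at least $\alpha(C)(1-p\Lambda-W/|K|)=\alpha(C)(1-o(1))$. The sum of $\alpha(C)$ over narrow terms, averaged over what we fixed, is $1-\eta_u$.
\end{proof}

Almost no location of a typical key is marked. The next claim finds a good key in which almost all locations are marked. It does so without changing the distribution of the world, which lets all questions share one world.

\begin{claim}
\label{clm:key}
With probability at least $1-2\eta_u-o(1)$ over $\omega$, some good key contains at most $\Lambda$ locations whose $V$-pointers are unmarked.
\end{claim}

\begin{proof}
Let $\zeta_e\in\{0,1\}$ indicate that the $V$-pointer at $e$ is marked. Define
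\[\rho(\kappa)~=\prod_{\substack{e\in\kappa\\e\text{ not heavy for }C(\omega,\kappa)}}\frac{\zeta_e}{p}\qquad\text{and}\qquad\Delta(\kappa)~=~\begin{cases}\rho(\kappa)-1&\text{if $\kappa$ is good,}\\0&\text{otherwise.}\end{cases}\]
It suffices to find a good key with $\rho(\kappa)>0$. We will show that
\begin{equation}
\label{eq:moment}
\E_\omega\Bigl[\bigl(\E_\kappa\Delta(\kappa)\bigr)^2\Bigr]~=~\E_{\omega,\kappa,\kappa'}\bigl[\Delta(\kappa)\Delta(\kappa')\bigr]~\le~O(1/\Lambda),
\end{equation}
where $\kappa,\kappa'$ are independent uniform keys. By Claim~\ref{clm:good} and Markov's inequality, at least half of all keys are good for $\omega$, except with probability $2\eta_u+o(1)$. If $\rho$ vanishes on all good keys of such a world, then $\E_\kappa\Delta(\kappa)\le-1/2$. By \eqref{eq:moment} this has probability $o(1)$, so the claim follows.

To prove \eqref{eq:moment}, write $C=C(\omega,\kappa)$ and $C'=C(\omega,\kappa')$. Let $Z=Z_1+Z_2+Z_3$, where $Z_1=|\kappa\cap\kappa'|$, $Z_2$ counts the locations of $\kappa$ that are heavy for $C'$, and $Z_3$ counts the locations of $\kappa'$ that are heavy for $C$.

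Condition on $\kappa$, on $\kappa'$, on all of $\omega$ except the $V$-pointers and their marks, and on the outcomes of $C$ and $C'$. This determines $Z$ and whether the two keys are good. Both inputs are $1$-inputs for every setting of the $V$-pointers. So by unambiguity, conditioning on $C$ and $C'$ amounts to requiring that the $V$-pointers satisfy the literals of these two terms. This is a product event, so the marks $\zeta_e$ remain independent.

Suppose both keys are good. If $e$ is heavy for neither term, then together they read at most $w$ bits of its pointer, so $\zeta_e$ still has mean $p$. If $Z=0$, it follows that $\rho(\kappa)$ and $\rho(\kappa')$ are independent with mean $1$, so $\Delta(\kappa)\Delta(\kappa')$ has conditional mean $0$. In general, the conditional mean of $\rho(\kappa)\rho(\kappa')$ is a product over locations. A location occurring in both products contributes $1/p$. A location occurring in just one contributes $1$, unless it is heavy for the other term, in which case it contributes at most $1/p$. So for $Z\ge1$, the conditional mean of $\Delta(\kappa)\Delta(\kappa')$ is at most $p^{-Z}+1$. In every case, including when a key is not good, it is at most $2(p^{-Z}-1)$.

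It remains to bound $\E[p^{-Z}]$. For a fixed set $A\subseteq\Gamma$ of size at most $\Lambda|\Sigma|$, the independence of the locations in a uniform key gives
\[\E_\kappa\bigl[p^{-3|\kappa\cap A|}\bigr]~\le~\exp\bigl(p^{-3}|A|/H\bigr)~\le~\exp(1/\Lambda).\]
This applies to $Z_1$ and $Z_2$ after fixing $\omega$ and $\kappa'$, and to $Z_3$ after fixing $\omega$ and $\kappa$. By H\"older's inequality, $\E[p^{-Z}]\le\exp(1/\Lambda)$, which proves \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tlower}]
Say a question $q$ \emph{succeeds} in $\omega$ if it is consistent and has a key as in Claim~\ref{clm:key}. In that case fix such a key $\kappa_q$, depending only on $\omega$ and $q$. Let $C_q$ be the term satisfied by $I(\omega,q,\kappa_q)$. Let $L_q$ be the set of labels $\lambda$ such that the other side's pointer at $\kappa_q(\lambda)$ is unmarked, so $|L_q|\le\Lambda$. For $u\in U$, let $I_u$ be the set of positions of $z$ read by $C_u$. For questions that do not succeed, let these sets be empty.

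Draw $\omega$ and $(u,v)\sim\pi$ independently. By Claim~\ref{clm:key} and \eqref{eq:eta}, both questions succeed with probability at least $3/5-o(1)$. For each $\omega$, the conclusions of Lemma~\ref{lem:lists} fail with probability at most $1/\Lambda+(s^2+sW)/n=o(1)$. There are $O(w^{1/5})$ blocks, so with probability $1-o(1)$, every secret decodes correctly and $c_U,c_V\ne0$. Fix an outcome with all these properties.

In the two profiles $(u,\kappa_u,X)$ and $(v,\kappa_v,X')$, the sets $X$ and $X'$ are now exactly the marked locations of their sides. Since $L_u\times L_v$ misses $R_{uv}$, Observation~\ref{obs:tokens} shows that the profiles hold no common token. Form an input $J$ from $I(\omega,v,\kappa_v)$ by copying into it the nonblank cell and entries of $I(\omega,u,\kappa_u)$. The $V$-cell remains valid, so $f(J)=1$.

The input $J$ differs from $I(\omega,v,\kappa_v)$ only in cell $c_U$ of side $U$ and in entries $c_t$ of tokens that $v$'s profile does not hold. Since $\kappa_v$ is good, $J$ satisfies $C_v$. Symmetrically, $C_u$ reads none of the cells or entries where $J$ differs from $I(\omega,u,\kappa_u)$, and $z^u$ agrees with $z^v$ on $I_u$. So $J$ also satisfies $C_u$.

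By unambiguity, $C_u=C_v$. This term reads neither of the two nonblank cells of $J$. Blanking them gives a $0$-input that satisfies it, a contradiction.
\end{proof}


\section{Open Questions}

How large can the gap be for total functions? Theorem~\ref{thm:total} gives an exponent strictly above $1$, and the exponent cannot exceed $2$. Ours depends on the constants in parallel repetition and alphabet reduction, and we have not tried to optimize it. Approaching $2$ would seem to require a much more economical replacement for the tokens and pointers.

Is there a simulation theorem for enormous gadgets? For fixed $f$, one could ask whether $\log\binr(f\circ g^N)/\cc(g)$ is $\Omega(\UC(f))$ once $g$ is sufficiently large. For inner product mod $2$ the answer is no. If $g$ is the inner product of $b'$-bit strings, then in Lemma~\ref{lem:base} we may take $\tau=(z_i,\ldots,z_i)$ and $P=\sum_{j\le b'}\widehat{x}_j\widehat{y}_j$, where $\widehat{x}_j$ and $\widehat{y}_j$ are the multilinear extensions of $i\mapsto x_{i,j}$ and $i\mapsto y_{i,j}$. This $P$ has degree at most $2m$ and can be evaluated with $O(b'\log|\F|)$ bits. So the function of Theorem~\ref{thm:partial} with $b=2$ has $\log\binr(f\circ g^N)\le b'(\log N)^{O(1)}$ for every $b'$. We do not know the answer for the index gadget.

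Finally, is there a natural query measure that does characterize $\log\binr(f\circ g^N)$? Our protocols suggest allowing a certificate to consult an adversarially chosen low-degree extension of the input, as in the algebraic query model of \cite{AW}.


\end{document}
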